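\documentclass{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\nb}{ne}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\CIM}{CIM}
\DeclareMathOperator{\spans}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[On the edges of characteristic imset polytopes of trees]{On the Edges of Characteristic Imset Polytopes of Trees: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an undirected graph $G$, the polytope $\CIM_G$ has one vertex for each Markov equivalence class of DAGs with skeleton $G$. Linusson, Restadh and Solus proved that when $G$ is a tree, its edges are given by the pairs of classes that they call essential flips. We give a short, self-contained proof of this theorem. Instead of constructing cost functions, we write the midpoint of two vertices as the mean of a random DAG. For an essential flip, each edge of the flipped subtree then takes each direction with probability one half, and this forces all of these edges to turn together.
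\end{abstract}

\maketitle

\section{Introduction}

The \emph{characteristic imset} of a directed acyclic graph (DAG) $\GG$ on $[p]=\{1,\dots,p\}$, due to Studen\'y, Hemmecke and Lindner \cite{SHL10}, is the vector $c_\GG$ indexed by the sets $S\subseteq[p]$ with $|S|\geq2$ and given by
\[
c_\GG(S)\coloneqq
\begin{cases}
1&\text{if some $i\in S$ has all other elements of $S$ as parents in $\GG$},\\
0&\text{otherwise.}
\end{cases}
\]
Fixing the underlying undirected graph $G$, called the \emph{skeleton}, gives the polytope
\[
\CIM_G\coloneqq\conv\left(c_\GG\colon \GG\text{ is an acyclic orientation of }G\right).
\]
Its edges matter in causal discovery, where several greedy algorithms can be read as walks along the edges of characteristic imset polytopes \cite{LRS20}.

For a tree $G$, Linusson, Restadh and Solus \cite{LRS22} showed that the edges of $\CIM_G$ correspond exactly to \emph{essential flips}. Their theorem has since been used to bound the diameter of $\CIM_G$ \cite{R23}, and it motivated the study of the rhombus criterion in \cite{LR23}. For trees one now also has a quadratic Gr\"obner basis of the toric ideal \cite{HJPS23} and a description of $\CIM_G$ by inequalities \cite{HJS24}. The only proof of the edge theorem that we know of is the original one. Its hard direction cuts out the edge with six successive cost functions. The last four are built from the maximal directed paths of the flipped subtree, with separate arguments for the ends of these paths, their inner nodes and their intersections.

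The purpose of this note is to reprove the theorem (Theorem~\ref{thm:main}) without that construction. In Section~\ref{subsec:lemmas} we turn adjacency into a question about a random DAG whose mean imset is the midpoint of the two vertices. In Section~\ref{subsec:random} we prove a single lower bound of $1/2$ (Lemma~\ref{lem:half}) and apply it once for each of the two vertices. The resulting bounds concern disjoint events, so they are tight, and the hard direction follows. This step replaces the last four cost functions. For the easy direction, in Section~\ref{subsec:nonedges}, we keep the exchange argument of \cite{LRS22}. Other ingredients with a counterpart in \cite{LRS22} are credited where they appear, and no result of that paper is assumed.

\subsection{Preliminaries}

From now on $G$ is a tree on $[p]$, and a \emph{DAG} is any orientation of $G$. We write $\nb(i)$ for the set of neighbors of $i$ in $G$, and $\pa_\DD(i)$ for the set of parents of $i$ in a DAG $\DD$. A node with at least two parents is a \emph{collider}. We put
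\[
V_\DD(i)\coloneqq
\begin{cases}
\pa_\DD(i)&\text{if $i$ is a collider of $\DD$},\\
\emptyset&\text{otherwise.}
\end{cases}
\]
Borrowing a phrase from \cite{LRS22}, we say that $\DD$ \emph{looks like} $\GG$ at $i$ if $V_\DD(i)=V_\GG(i)$.

By a theorem of Verma and Pearl \cite{VP90}, DAGs with a common skeleton are \emph{Markov equivalent} exactly when they have the same v-structures, that is, the same induced subgraphs $j\to i\leftarrow k$. Since $G$ has no triangles, this says that $V_\DD=V_\GG$, and the reader may take this as the definition. An arrow of $\GG$ is \emph{essential} if it belongs to every DAG Markov equivalent to $\GG$. These are the directed edges of the \emph{essential graph} of $\GG$ \cite{AMP97}.

The imset is easily read off from $V_\DD$. For a node $i$ and a set $A\subseteq\nb(i)$ with $|A|\geq2$, the only element of $A\cup\{i\}$ adjacent to all the others is $i$. Hence
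\begin{equation}\label{eq:imset}
c_\DD(A\cup\{i\})=1\quad\Longleftrightarrow\quad A\subseteq V_\DD(i).
\end{equation}
All other coordinates are independent of $\DD$: they are $1$ on the edges of $G$ and $0$ elsewhere. In particular, $c_\DD=c_\GG$ if and only if $\DD$ looks like $\GG$ at every node. Being $0/1$-vectors, all the imsets $c_\DD$ are vertices of $\CIM_G$.

\subsection{Two lemmas on midpoints}\label{subsec:lemmas}

A \emph{random DAG} $\DD$ is given by a set of DAGs, its \emph{outcomes}, with strictly positive probabilities summing to $1$. Events are sets of outcomes, so for any events $X$ and $Y$,
\begin{equation}\label{eq:tight}
X\subseteq Y\ \text{ and }\ \Pr(X)\geq\Pr(Y)\quad\Longrightarrow\quad X=Y.
\end{equation}
Given DAGs $\GG$ and $\HH$, we call $\DD$ \emph{balanced} if $\EE[c_\DD]=\frac12(c_\GG+c_\HH)$. The first lemma is a standard test for adjacency in a polytope. See \cite{Z95} for the basic facts about faces.

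\begin{lemma}\label{lem:midpoint}
Let $c_\GG\neq c_\HH$. Then $\conv(c_\GG,c_\HH)$ is an edge of $\CIM_G$ if and only if every outcome of every balanced random DAG has imset $c_\GG$ or $c_\HH$.
\end{lemma}

\begin{proof}
Let $F$ be the face whose relative interior contains $m=\frac12(c_\GG+c_\HH)$. A convex combination of vertices with positive weights that equals $m$ uses only vertices of $F$, and some such combination uses all of them. So the imsets of the outcomes of balanced random DAGs are exactly the vertices of $F$. These include $c_\GG$ and $c_\HH$, and there are no others precisely when $F=\conv(c_\GG,c_\HH)$, that is, when this segment is a face.
\end{proof}

The second lemma is a probabilistic form of the fact that $\CIM_G$ is a simplex when $G$ is a star \cite[Lemma 1.9]{LRS22}. Let
\[
\Delta=\Delta(\GG,\HH)\coloneqq\{i\in[p]\colon V_\GG(i)\neq V_\HH(i)\}.
\]
By \eqref{eq:imset}, this is the set with the same name in \cite{LRS22}.

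\begin{lemma}\label{lem:local}
Let $\DD$ be balanced. At a node outside $\Delta$, every outcome looks like both $\GG$ and $\HH$. At a node of $\Delta$, the DAG $\DD$ looks like $\GG$ with probability $1/2$ and like $\HH$ otherwise.
\end{lemma}

\begin{proof}
Fix $i$. For $A\subseteq\nb(i)$ with $|A|\geq2$, equation \eqref{eq:imset} gives
\[
\EE[c_\DD(A\cup\{i\})]=\sum_{A\subseteq B\subseteq\nb(i)}\Pr(V_\DD(i)=B).
\]
By downward induction on $|A|$, the mean $\EE[c_\DD]$ determines each $\Pr(V_\DD(i)=A)$, and hence also the probability of the one remaining value $\emptyset$. So $V_\DD(i)$ has the same distribution as it has when $\DD$ is chosen from $\GG$ and $\HH$ by a fair coin.
\end{proof}

\section{Trees}

We first recall essential flips and state the theorem, and then prove its two directions in turn.

\subsection{Essential Flips}

When $\Delta\neq\emptyset$, let $T=\spans(\Delta)$ be the smallest subtree of $G$ containing $\Delta$. The following is \cite[Definition 2.5]{LRS22}, phrased for DAGs representing the two essential graphs.

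\begin{definition}[Essential flip]
Two DAGs $\GG$ and $\HH$ form an \emph{essential flip} if $\Delta\neq\emptyset$ and every edge of $T$ is essential in both, with opposite directions in $\GG$ and $\HH$.
\end{definition}

\begin{example}\label{ex:path}
On the path with five nodes, take
\[
\GG\colon\ 1\to2\leftarrow3\to4\leftarrow5,
\qquad
\HH\colon\ 1\leftarrow2\to3\leftarrow4\to5.
\]
Here $\Delta=\{2,3,4\}$. Both edges of $T$ lie in a v-structure of each DAG, and both are reversed, so this is an essential flip. The DAG $1\to2\to3\to4\to5$ looks like $\HH$ at $2$ and $4$ and like $\GG$ elsewhere, yet it is equivalent to neither. Thus it is not enough to know that a DAG looks like $\GG$ or $\HH$ at each node.
\end{example}

\begin{theorem}[{\cite[Theorem 2.7]{LRS22}}]\label{thm:main}
Let $\GG$ and $\HH$ be DAGs whose skeleton is the tree $G$. The segment $\conv(c_\GG,c_\HH)$ is an edge of $\CIM_G$ exactly when $\GG$ and $\HH$ form an essential flip.
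\end{theorem}

The two implications are Propositions~\ref{prop:edge} and~\ref{prop:nonedge}.

\subsection{The Random Side of the Trees}\label{subsec:random}

The next lemma is the only place where we use that the arrows of an essential flip are essential. Its proof begins by tracing such an arrow back to a collider, as is also done in \cite[Propositions 2.1 and 2.8]{LRS22}.

\begin{lemma}\label{lem:half}
Let $\GG$ and $\HH$ form an essential flip, and let $\DD$ be balanced. If $u\to v$ is an arrow of $\GG$ lying in $T$, then
\[
\Pr\bigl(\pa_\DD(v)=\pa_\GG(v)\bigr)\geq\tfrac12.
\]
\end{lemma}

\begin{proof}
Start at $v$ and, as long as the current node has exactly one parent in $\GG$, move to that parent. This produces a path
\[
v_0\to v_1\to\dots\to v_n=v,\qquad n\geq0,
\]
with $\pa_\GG(v_k)=\{v_{k-1}\}$ for $k\geq1$ and $|\pa_\GG(v_0)|\neq1$. If $v_0$ had no parent, then the path would end with $u\to v$, and reversing it would leave each of its nodes with at most one parent. This would give a Markov equivalent DAG containing $v\to u$, although $u\to v$ is essential. So $v_0$ is a collider of $\GG$.

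Let $v_t$ be the first node of the path that lies in $T$. Since $T$ is a subtree, it contains all of $v_t,\dots,v_n$, while the earlier nodes are outside $\Delta$. By Lemma~\ref{lem:local}, with probability at least $1/2$ the DAG $\DD$ looks like $\GG$ at all of $v_0,\dots,v_t$. For any such outcome we show by induction that $\pa_\DD(v_k)=\pa_\GG(v_k)$ for $0\leq k\leq n$.

This holds for $k=0$ because $v_0$ is a collider of $\GG$. For $k\geq1$, the induction hypothesis gives $v_{k-1}\to v_k$ in $\DD$, so we only need to exclude a second parent of $v_k$. If there were one, then $\DD$ would not look like $\GG$ at $v_k$. Hence $k>t$, and by Lemma~\ref{lem:local} the DAG $\DD$ would look like $\HH$ at $v_k$, giving $v_{k-1}\in\pa_\DD(v_k)=\pa_\HH(v_k)$. But then $v_{k-1}\to v_k$ would be an edge of $T$ with the same direction in $\GG$ and $\HH$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:edge}
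For every essential flip $\{\GG,\HH\}$, the segment $\conv(c_\GG,c_\HH)$ is an edge of $\CIM_G$.
\end{proposition}

\begin{proof}
Let $\DD$ be balanced. For nodes $i\in\Delta$ and edges $e$ of $T$, consider the events
\[
X_i\coloneqq\{\DD\text{ looks like $\GG$ at $i$}\},
\qquad
Y_e\coloneqq\{\DD\text{ directs $e$ as $\GG$ does}\}.
\]
It suffices to show that all the $X_i$ are the same event. Indeed, by Lemma~\ref{lem:local} we then have $c_\DD=c_\GG$ on this event and $c_\DD=c_\HH$ on its complement, and Lemma~\ref{lem:midpoint} applies. There is nothing to show if $|\Delta|=1$, so assume that $T$ has an edge.

Exchanging $\GG$ and $\HH$ replaces each $X_i$ and each $Y_e$ by its complement. Lemma~\ref{lem:half}, applied at the head of $e$, gives $\Pr(Y_e)\geq1/2$, and by symmetry the complement of $Y_e$ obeys the same bound. Together with Lemma~\ref{lem:local}, this gives
\[
\Pr(X_i)=\Pr(Y_e)=\tfrac12\qquad\text{for all $i\in\Delta$ and all edges $e$ of $T$.}
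\]

Now let $v$ be any node of $T$. We claim that the events $Y_e$ for the edges $e$ of $T$ at $v$, together with $X_v$ if $v\in\Delta$, are all equal. An edge of $T$ at $v$ points towards $v$ in one of $\GG$ and $\HH$. As the claim is unaffected by taking complements, we may assume that it does so in $\GG$. By Lemma~\ref{lem:half}, the event $\{\pa_\DD(v)=\pa_\GG(v)\}$ has probability at least $1/2$. It is contained in each event of the claim, so by \eqref{eq:tight} it equals each of them. This proves the claim. Since $T$ is connected, all the events $X_i$ and $Y_e$ coincide.
\end{proof}

\begin{example}
In Example~\ref{ex:path}, a balanced random DAG has a collider at $2$ with probability $1/2$, and a collider at $3$ with probability $1/2$. These events need opposite directions of the edge $2-3$, so every outcome has exactly one of the two colliders. This rules out $1\to2\to3\to4\to5$. The same holds for $3$ and $4$, which leaves only $c_\GG$ and $c_\HH$.
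\end{example}

\subsection{The Non-Edges}\label{subsec:nonedges}

For the converse we cut both DAGs at an edge on which they agree and exchange the halves, following \cite[Proposition 2.11]{LRS22}.

\begin{proposition}\label{prop:nonedge}
If $\GG$ and $\HH$ do not form an essential flip, then $\conv(c_\GG,c_\HH)$ is not an edge of $\CIM_G$.
\end{proposition}

\begin{proof}
If $\Delta=\emptyset$, the segment is a point. Otherwise some edge $e$ of $T$ has the same direction in both DAGs, or is not essential in one of them. Replacing that DAG by a Markov equivalent one if necessary, which changes neither its imset nor $\Delta$, we may assume that $\GG$ and $\HH$ agree on $e$.

Let $C_1$ and $C_2$ be the components of $G$ after deleting $e$. Both meet $\Delta$, by the minimality of $T$. Let $\DD_1$ agree with $\GG$ on $C_1$ and with $\HH$ on $C_2$, let $\DD_2$ do the opposite, and give $e$ its common direction in both. At every node, the parent sets in $\DD_1$ and $\DD_2$ are those in $\GG$ and $\HH$, in some order. Hence \eqref{eq:imset} gives
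\[
c_{\DD_1}+c_{\DD_2}=c_\GG+c_\HH,
\]
so a fair choice between $\DD_1$ and $\DD_2$ is balanced. However, $\DD_1$ does not look like $\HH$ at the nodes of $\Delta\cap C_1$, nor like $\GG$ at the nodes of $\Delta\cap C_2$. Thus $c_{\DD_1}\notin\{c_\GG,c_\HH\}$, and by Lemma~\ref{lem:midpoint} the segment is not an edge.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
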